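# Any two boundary voltages determine a smooth conductivity from its power densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge2$, the three power densities generated by any two boundary voltages that are linearly independent modulo constants determine a smooth conductivity. The linearized problem is also always injective. No condition on the gradients of the potentials and no further boundary data are needed, and one voltage does not suffice. We also prove global Lipschitz stability when the gradients have rank at least two. Finally, we prove uniqueness from a single generic power density when the boundary current is known.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with $C^\infty$ boundary and outer normal $\nu$. A *conductivity* is a positive function $\gamma\in C^\infty(\overline\Omega)$. Given real voltages $f_1,\dots,f_m\in C^\infty(\partial\Omega)$, define the potentials and power densities by
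$$\operatorname{div}(\gamma\nabla u_i)=0,\qquad u_i|_{\partial\Omega}=f_i,\qquad H_{ij}(\gamma)=\gamma\nabla u_i\cdot\nabla u_j .$$
The inverse problem of acousto-electric tomography is to recover $\gamma$ from $H=(H_{ij})$. For $m=2$, knowing $H$ is the same as knowing $\gamma|\nabla u|^2$ for the voltages $f_1$, $f_2$ and $f_1+f_2$. We write $dH_\gamma$ for the derivative of $H$ at $\gamma$.

### Previous results

- Bal [1, Theorem 3.16, Corollary 3.17, §4] proved injectivity of the linearized system, and local uniqueness and Lipschitz stability for the nonlinear problem. He assumes that $n\le3$, that $\nabla u_1,\nabla u_2$ are independent throughout $\overline\Omega$, and that Cauchy data are given. For $n=2$ he uses only $H_{11},H_{22}$, with nowhere orthogonal gradients. For general $n$ he obtains injectivity near analytic coefficients or on small domains.
- Global uniqueness and Lipschitz stability are known for $m\ge n$ potentials whose gradients span $\mathbb R^n$ everywhere, given $\gamma$ and the gradients at one point. This is due to Capdeboscq, Fehrenbach, de Gournay and Kavian [3], Bal, Bonnetier, Monard and Triki [4], and Monard and Bal [5]. For $n\ge3$, the admissible voltages depend on the unknown $\gamma$ [5, 6, 7]. For $n=3$, no fixed finite family of voltages avoids critical points for all $\gamma$ [8].
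- Kuchment and Steinhauer [9] proved that the linearization has a finite-dimensional kernel and is generically injective, under nondegeneracy conditions. Injectivity with Dirichlet conditions alone is taken as an assumption in [10, §2.3].
- For one power density, Bal [2] proved uniqueness in domains of influence of the spacelike part of the boundary, and globally in special geometries. He assumes that there are no critical points and that both $\gamma$ and the current are known on $\partial\Omega$.

### New results

**Theorem 1.** Let $n\ge2$ and $m=2$, and suppose that $1,f_1,f_2$ are linearly independent.

(a) If $H(\gamma)=H(\tilde\gamma)$, then $\gamma=\tilde\gamma$.

(b) For every conductivity $\gamma$, the map $dH_\gamma$ is injective on $C^\infty(\overline\Omega)$.

For example, $(f_1,f_2)=(x_1,x_2)$ works for every conductivity, domain and dimension. The number of voltages is optimal, as the following example shows.

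**Example.** The domain $\Omega=\{|x|^n/n+\tfrac14<x_1\}$ is smooth, bounded and convex, and $0\notin\overline\Omega$. Consider
$$(\gamma,u)=(1,\ x_1),\qquad(\tilde\gamma,\tilde u)=\big(|x|^{2-2n},\ |x|^n/n+\tfrac14\big).$$
Both pairs solve the conductivity equation. They have the same boundary voltage and the same power density, equal to $1$.

**Theorem 2.** Let $n,m\ge2$. Suppose that $\nabla u_1,\dots,\nabla u_m$ have rank at least two at every point of $\overline\Omega$. Then $\|h\|_{L^2}\le C\|dH_\gamma h\|_{L^2}$ for all $h\in L^2(\Omega)$. Moreover, for every $\Lambda$ there is $C=C(\Omega,f,\gamma,\Lambda)$ such that
$$\|\gamma-\tilde\gamma\|_{L^2}\le C\|H(\gamma)-H(\tilde\gamma)\|_{L^2}$$
for all conductivities with $\|\log\tilde\gamma\|_{C^3(\overline\Omega)}\le\Lambda$.

**Theorem 3.** Let $n\ge2$ and $m=1$. Suppose that $\nabla u\ne0$ on $\partial\Omega$, and that near each critical point $x_0$,
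$$|\nabla u(x)|\asymp|x-x_0|^{k-1}\quad\text{for some integer }k\ge2. \tag{1}$$
If a conductivity $\tilde\gamma$ gives the same power density and the same boundary current $\gamma\partial_\nu u$, then $\tilde\gamma=\gamma$. The corresponding linearized map is injective on $C^\infty(\overline\Omega)$.

Condition (1) holds at nondegenerate critical points. It is automatic for $n=2$, since the leading Taylor term of $u-u(x_0)$ is a harmonic polynomial $\operatorname{Re}(cz^k)$.

**Proposition 4.** Fix $\gamma$. The hypothesis of Theorem 3 holds on an open dense set of voltages. That of Theorem 2 holds on an open dense set of triples of voltages if $n\ge3$, and of quadruples if $n=2$.

Theorem 1 removes the restrictions on dimension, gradients, boundary data and locality from the three-density uniqueness theorem of [1]. Theorem 3 shows that under the hypotheses of [1, Corollary 3.17], one density already gives global uniqueness. Unlike [3, 4, 5], we work with smooth conductivities and give no reconstruction formula.

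The proof of Theorem 1 rests on a one-parameter family of equations satisfied by the difference of two solutions (Lemma 6). Some members of the family are elliptic, and give unique continuation where the gradients are independent. Others are hyperbolic, and allow us to cross hypersurfaces on which the gradients are dependent.

## 2. Preliminaries

We identify vector fields with 1-forms and write $A:\nabla p=\sum A_{kl}\partial_kp_l$. *Flat* means vanishing to infinite order. Besides elliptic regularity and the maximum principle, we use two classical facts.

**(U1)** A solution of $\operatorname{div}(\gamma\nabla v)=0$ on a connected open set that is flat at an interior point is zero [11]. Consequently, $v$ is constant if $\nabla v$ vanishes on a piece of a smooth hypersurface, in the interior or in the boundary.

**(U2)** Let $A_1,A_2$ be real, symmetric, positive definite $C^1$ matrix fields on a ball. Suppose that $z=(z_1,z_2)\in H^2_{\rm loc}$ satisfies $|A_i:\nabla^2z_i|\le C(|z|+|\nabla z|)$ for $i=1,2$. If $z$ vanishes on a nonempty open subset, then $z=0$.

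Fact (U2) is proved as in the scalar case, by adding the two Carleman estimates
$$\tau\int e^{2\tau\varphi}(|v|^2+|\nabla v|^2)\le C\int e^{2\tau\varphi}|A_i:\nabla^2v|^2 .$$
These hold for compactly supported $v$ and large $\tau$, with a common weight $\varphi=e^{\beta\psi}$, where $\nabla\psi\neq0$ and $\beta$ is large [12, Chapter VIII].

### An exact linearization

We treat two situations together. Let $Q$ be a quantity depending on the conductivity and its potentials.

**(N)** Given $\gamma$ and $\tilde\gamma$, put $\delta Q=Q-\tilde Q$ and $\bar Q=(Q+\tilde Q)/2$. Set $\sigma=\sqrt{\gamma\tilde\gamma}$ and $\theta=\sqrt{\tilde\gamma}/(\sqrt\gamma+\sqrt{\tilde\gamma})$.

**(L)** Given $\gamma$ and a smooth $h$, put $\delta Q=\partial_\varepsilon Q(\gamma+\varepsilon h)|_{\varepsilon=0}$ and $\bar Q=Q$. Set $\sigma=\gamma$ and $\theta=0$.

In both cases $\delta(QR)=\bar Q\,\delta R+\delta Q\,\bar R$. Define
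$$h=\delta\gamma,\qquad w_i=\delta u_i,\qquad F_i=\nabla u_i-\theta\nabla w_i .$$
Then $w_i=0$ on $\partial\Omega$, $\delta(\gamma\nabla u_i)=\sigma\nabla w_i+hF_i$, and
$$\operatorname{div}(\sigma\nabla w_i+hF_i)=0, \tag{2}$$
$$\sigma(F_i\cdot\nabla w_j+F_j\cdot\nabla w_i)+hF_i\cdot F_j=\delta H_{ij}. \tag{3}$$
In case (L) this is clear. In case (N), substitute $\nabla u_i=F_i+\theta\nabla w_i$ and $\nabla\tilde u_i=F_i-(1-\theta)\nabla w_i$, and use
$$\gamma\theta+\tilde\gamma(1-\theta)=\sigma,\qquad \gamma\theta^2=\tilde\gamma(1-\theta)^2.$$

If $\delta H_{11}=0$, then wherever $F_1\ne0$,
$$\sigma\nabla w_1+hF_1=\sigma(I-2e\otimes e)\nabla w_1,\qquad e=F_1/|F_1|. \tag{4}$$
So (2) becomes a wave equation for $w_1$. This hyperbolicity was exploited in [2].

### An energy lemma

Call a symmetric matrix *Lorentzian* if it has one negative and $n-1$ positive eigenvalues. For a Lorentzian field $A$ and vector fields $\xi,p$, the standard energy current is
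$$J(A,\xi,p)=2(A\xi\cdot p)Ap-(Ap\cdot p)A\xi .$$
For bounded $A$ and $\xi$, differentiation gives
$$\operatorname{div}J=2(A\xi\cdot p)\,A:\nabla p+2\,dp(Ap,A\xi)+O\big((|\nabla A|+|\nabla\xi|)|p|^2\big). \tag{5}$$
If $b=A\xi\cdot\xi<0$, then $J\cdot\xi$ is positive definite in $p$. Indeed, write $p=\alpha\xi+r$ with $A\xi\cdot r=0$. Then $J\cdot\xi=\alpha^2b^2+|b|\,Ar\cdot r$, and $Ar\cdot r>0$ for $r\neq0$.

**Lemma 5.** Near $x_0$, let $t$ be smooth with $t(x_0)=0$. Let $A_i$ be finitely many smooth Lorentzian fields with $A_i\nabla t\cdot\nabla t<0$ at $x_0$. Let $p=(p_i)$ be smooth vector fields that vanish for $t\le0$ and satisfy
$$|A_i:\nabla p_i|+|dp_i|\le C|p|/t\qquad(t>0).$$
Then $p=0$ near $x_0$.

*Proof.* Let $J=\sum_iJ(A_i,\nabla t,p_i)$ and $\psi=t+|x-x_0|^2$. For small $r>0$, on $\{t>0,\ \psi<r\}$ we have
$$J\cdot\nabla t\ge c|p|^2,\qquad J\cdot\nabla\psi\ge0,\qquad|\operatorname{div}J|\le C|p|^2/t .$$
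As is usual for Fuchsian equations, take a singular weight $\chi=t^{-\ell}(r-\psi)_+^2$. Since $p$ is flat on $\{t=0\}$, the field $\chi J$ extends by zero to a compactly supported $C^1$ field. Hence
$$0=\int\operatorname{div}(\chi J)\le(C-c\ell)\int_{t>0}\chi|p|^2/t .$$
Choose $\ell>C/c$. ∎

## 3. Unique continuation

In Sections 3 and 4, $m=2$ and $1,u_1,u_2$ are linearly independent.

A *null pair* is a smooth pair $(h,w)$, with $w=(w_1,w_2)$, that satisfies (2) and (3) with right-hand sides zero. Here $\sigma>0$ and $\theta$ may be any smooth functions, and $F_i=\nabla u_i-\theta\nabla w_i$. No boundary condition is included in this definition.

### A family of equations

Consider an open set where $F_1,F_2$ are independent. Choose a smooth invertible $2\times2$ matrix field $T$ such that the fields $e_i=\sum_jT_{ij}F_j$ are orthonormal. Put
$$p_i=\sum_jT_{ij}\nabla w_j,\qquad V=(\nabla T)T^{-1},\qquad\Pi=e_1\otimes e_1+e_2\otimes e_2,$$
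$$A_i^\kappa=I-2e_i\otimes e_i+\kappa\Pi\qquad(\kappa\in\mathbb R).$$
The eigenvalues of $A_i^\kappa$ are $\kappa-1$, $\kappa+1$, and $1$ with multiplicity $n-2$.

**Lemma 6.** For a null pair and any $\kappa$, both $dp_i$ and $A_i^\kappa:\nabla p_i$ are linear combinations of the components of $p=(p_1,p_2)$. The coefficients are polynomials in $e_j$, $\nabla e_j$, $\nabla\log\sigma$ and $V$, of degree at most one in $V$.

*Proof.* Write $\equiv$ for equality modulo such combinations. First, $dp_i=\sum_jV_{ij}\wedge p_j\equiv0$. Next, (3) says that
$$e_1\cdot p_1=e_2\cdot p_2=-h/(2\sigma),\qquad e_2\cdot p_1=-e_1\cdot p_2. \tag{6}$$
Thus $\sigma A_i^0p_i=\sigma p_i+he_i$. By (2), the divergence of this field is $\sum_jV_{ij}\cdot\sigma A_j^0p_j$. Therefore $A_i^0:\nabla p_i\equiv0$.

Finally, differentiating (6) gives
$$\Pi:\nabla p_1=e_1\cdot\nabla_{e_1}p_1+e_2\cdot\nabla_{e_2}p_1\equiv e_2\cdot\nabla_{e_1}p_2-e_1\cdot\nabla_{e_2}p_2=dp_2(e_1,e_2)\equiv0 .$$
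By symmetry, $\Pi:\nabla p_2\equiv0$. ∎

**Lemma 7.** Let $(h,w)$ be a null pair, and let $\nabla u_1,\nabla u_2$ be independent at $x_0\in\overline\Omega$. Assume one of the following:

- $x_0\in\Omega$ lies in the closure of the interior of $\{w=0\}$;
- $x_0\in\partial\Omega$, and $w$ and $\nabla w$ vanish on $\partial\Omega$ near $x_0$.

Then $w=0$ and $h=0$ near $x_0$. It suffices that $h,w,\sigma,F_i$ be of class $C^2$.

*Proof.* At $x_0$ we have $F_i=\nabla u_i$, so $T$ can be chosen of class $C^2$ near $x_0$. Put $z=Tw$. Then $p_i=\nabla z_i-\sum_jV_{ij}z_j$. For $\kappa=2$ the matrices $A_i^\kappa$ are positive definite, and Lemma 6 gives
$$|A_i^\kappa:\nabla^2z_i|\le C(|z|+|\nabla z|).$$
Apply (U2), after extending $z$ by zero in the boundary case. Then $h=0$ by (6). ∎

### Degenerate hypersurfaces

Following [3, 4], put $\phi=\frac12\log\gamma$ and $S_i=e^\phi\nabla u_i$. Then
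$$dS_i=\nabla\phi\wedge S_i,\qquad\operatorname{div}S_i=-\nabla\phi\cdot S_i,\qquad\Delta S_i=\mathcal VS_i, \tag{7}$$
where
$$\mathcal V=qI-2\nabla^2\phi,\qquad q=\Delta\phi+|\nabla\phi|^2 .$$
The third identity follows by inserting the first two into $(\Delta S)_l=\sum_k\partial_k(dS)_{kl}+\partial_l\operatorname{div}S$.

Where $\nabla u_1\ne0$, put
$$\lambda=H_{12}/H_{11},\qquad X=\nabla\lambda,\qquad Y=S_2-\lambda S_1 .$$
Then $Y\perp S_1$, and $Y=0$ exactly where the two gradients are dependent. From (7),
$$\begin{aligned}dY+X\wedge S_1&=\nabla\phi\wedge Y,\\ \operatorname{div}Y+X\cdot S_1&=-\nabla\phi\cdot Y,\\ \Delta Y+2\nabla_XS_1+(\Delta\lambda)S_1&=\mathcal VY.\end{aligned} \tag{8}$$
The identities (8) would hold for any smooth function $\lambda$.

Let $\Sigma$ be a smooth hypersurface in $\Omega$, or an open subset of $\partial\Omega$. Call $\Sigma$ *degenerate* if $\nabla u_1\ne0$ and $Y=0$ on it. Let $t$ be a signed distance to $\Sigma$, let $N=\nabla t$, and let primes denote $\nabla_N$. By (8), on a degenerate $\Sigma$ the pair $(P,Z)=(S_1,Y)$ satisfies
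$$\begin{gathered}Z=0,\qquad N\wedge Z'+X\wedge P=0,\qquad N\cdot Z'+X\cdot P=0,\\ Z''+(\Delta t)Z'+2\nabla_XP+(\Delta\lambda)P=0.\end{gathered} \tag{9}$$

**Lemma 8.** On a degenerate $\Sigma$, the field $X$ is tangent to $\Sigma$ and is nonzero on a dense subset. Every pair $(P,Z)$ satisfying (9) has
$$Z'=(P\cdot N)X-(P\cdot X)N .$$
Where $X\ne0$, we have $P\in\operatorname{span}(N,X)$ and $Z'=|X|\mathcal RP$. Here $\mathcal R$ is the quarter turn of this plane that takes $N$ to $X/|X|$.

*Proof.* Contract the second equation of (9) with $N$ and use the third. This gives
$$Z'=(P\cdot N)X-(P\cdot X)N-(X\cdot N)P .$$
Differentiating $S_1\cdot Y=0$ gives $S_1\cdot Y'=0$ on $\Sigma$. With $(P,Z)=(S_1,Y)$, it follows that $X\cdot N=0$. Wedging the second equation of (9) with $N$ gives $N\wedge X\wedge P=0$. This proves the formulas.

If $X$ vanished on an open connected piece of $\Sigma$, then $\lambda$ would equal a constant $c$ there. The gradient of $u_2-cu_1$ would vanish on that piece, contradicting (U1). ∎

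**Proposition 9.** If a null pair has $w=0$ on a nonempty open subset of $\Omega$, then $w=0$ and $h=0$ in $\Omega$.

*Proof.* Let $O$ be the interior of $\{w=0\}$, and suppose that $B=\Omega\cap\partial O$ is nonempty. By Lemma 7, $du_1\wedge du_2=0$ on $B$.

*Step 1: $du_1\wedge du_2$ is not flat at any $x_0\in\Omega$ where $\nabla u_1\neq0$.* Suppose it is. In coordinates $(u_1,y)$ near $x_0$, the derivative $\partial_yu_2$ is flat at $x_0$. So $u_2=\Phi(u_1)+r$ with $\Phi$ smooth and $r$ flat at $x_0$. The equation
$$0=\Phi''(u_1)H_{11}+\operatorname{div}(\gamma\nabla r)$$
shows that $\Phi''$ is flat at $u_1(x_0)$. Hence $u_2-\alpha u_1-\beta$ is flat at $x_0$ for some constants $\alpha,\beta$. This contradicts (U1).

*Step 2: $B$ contains a degenerate hypersurface with $O$ on one side.* Let $g$ be a smooth vector-valued function on an open set $W$ that meets $B$. Assume that $g$ vanishes on $B\cap W$ and is nowhere flat. Take a derivative of a component of $g$, of least order, that is not identically zero on $B\cap W$. It has the form $\partial_k\rho$, where $\rho=0$ on $B\cap W$. So near some $x_0\in B\cap W$, the set $B$ lies in the smooth hypersurface $\{\rho=0\}$.

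Each local side of this hypersurface is connected and misses $B$. It therefore lies in $O$ or in $\Omega\setminus\overline O$. Both sets accumulate at $x_0$; the second does because $w$ does not vanish identically near $x_0$. So one side lies in each set, and $B=\{\rho=0\}$ near $x_0$.

If $\nabla u_1$ vanished on all of $B$, this argument with $g=\nabla u_1$ would contradict (U1). We can therefore apply it with $W=\{\nabla u_1\ne0\}$ and $g=du_1\wedge du_2$. We obtain a degenerate $\Sigma\subset B$, and we orient $t$ so that $w=0$ for $t\le0$.

*Step 3: crossing $\Sigma$.* By Lemma 8, choose $x_0\in\Sigma$ with $X(x_0)\ne0$. Since $w$ is flat on $\Sigma$, the fields
$$E_1=F_1,\qquad E_2=(F_2-\lambda F_1)/t$$
are smooth near $x_0$. On $\Sigma$ they equal $e^{-\phi}S_1$ and $e^{-\phi}Y'$. By Lemma 8, at $x_0$ they form a basis of a plane that contains $N$. So there is a smooth invertible matrix field $Q$ such that the fields $e_i=\sum_jQ_{ij}E_j$ are orthonormal and
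$$N=(e_1+e_2)/\sqrt2\quad\text{at }x_0 .$$

For $t>0$ we are in the setting of Lemma 6 with $T=QT_0$, where
$$T_0=\begin{pmatrix}1&0\\-\lambda/t&1/t\end{pmatrix},\qquad(\nabla T_0)T_0^{-1}=-\frac1t\begin{pmatrix}0&0\\X&N\end{pmatrix}.$$
Thus $V=O(1/t)$, while the $e_i$ are smooth across $\Sigma$. The $p_i$ extend smoothly by zero, because $w$ is flat on $\Sigma$.

Take $\kappa=-\frac12$. Both matrices $A_i^\kappa$ are Lorentzian, and $A_i^\kappa N\cdot N=-\frac12$ at $x_0$. Lemmas 5 and 6 give $p=0$ near $x_0$. Hence $w=0$ near $x_0$, contradicting $x_0\in B$.

So $B$ is empty and $w=0$ in $\Omega$. Now (3) gives $h|\nabla u_1|^2=0$. Since $\nabla u_1\ne0$ on a dense set, $h=0$. ∎

## 4. Proof of Theorem 1

**Lemma 10.** Suppose that a null pair satisfies $w=0$, $h=0$ and $2(F_1\cdot\nu)^2>|F_1|^2$ on a nonempty open set $\Gamma'\subset\partial\Omega$. Then it vanishes in $\Omega$.

*Proof.* The $(1,1)$ entry of (3) gives $\partial_\nu w_1=0$ on $\Gamma'$. By (2) and (4), $\operatorname{div}(\sigma A\nabla w_1)=0$ near $\Gamma'$, where $A=I-2e\otimes e$ and $A\nu\cdot\nu<0$. Since $\Gamma'$ is noncharacteristic, $w_1$ is flat on it.

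Extend $w_1$ by zero and apply Lemma 5 to $\nabla w_1$. Then $w_1=0$ near $\Gamma'$, and so $h=0$ there. The $(1,2)$ entry of (3) becomes $F_1\cdot\nabla w_2=0$. Since $F_1$ is transverse to $\Gamma'$, also $w_2=0$ near $\Gamma'$. Apply Proposition 9. ∎

Now assume that $\delta H=0$, in case (N) or (L). We must show that $h=0$.

At a maximum point of $f_1$, Hopf's lemma shows that $\nabla u_1$ is a positive multiple of $\nu$. The same holds for $\nabla\tilde u_1$ in case (N), and hence for $F_1$ in both cases. By compactness, for small $\varepsilon>0$ we have $\nabla u_1\ne0$ and $2(F_1\cdot\nu)^2>|F_1|^2$ on
$$\Gamma=\{x\in\partial\Omega:\ f_1(x)>\max f_1-\varepsilon\}.$$
By Lemma 10, it suffices to show that $h=0$ on a nonempty open subset of $\Gamma$.

### Case 1: the gradients are independent somewhere on $\Gamma$

Let $x$ be any boundary point where $\nabla u_1,\nabla u_2$ are independent. The vectors $\nabla w_i(x)$ are normal, so $\sum c_i\nabla w_i(x)=0$ for some $c\ne0$. Contracting (3) with $c_ic_j$ gives
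$$h(x)\Big|\sum c_i\nabla u_i(x)\Big|^2=0 .$$
So $h(x)=0$. Such points form a nonempty open subset of $\Gamma$, and we are done.

### Case 2: $\Gamma$ is degenerate

Keep the function $\lambda$ fixed when applying $\delta$ and the bar. Put $M=\bar S_1$, which is a positive multiple of $F_1$, and $D=\delta S_1$.

The products $S_1\cdot S_1$, $S_1\cdot Y$ and $Y\cdot Y$ are combinations of the $H_{ij}$ with fixed coefficients. Therefore, near $\Gamma$,
$$M\cdot D=0,\qquad M\cdot\delta Y+D\cdot\bar Y=0,\qquad\bar Y\cdot\delta Y=0. \tag{10}$$

We have $\bar Y=\delta Y=0$ on $\Gamma$. In case (N) this follows from $|\tilde Y|=|Y|$. In case (L), the vector $\delta Y=e^\phi(\nabla w_2-\lambda\nabla w_1)$ is normal on $\Gamma$. It is orthogonal to $M$ by (10), and $M\cdot\nu\ne0$, so it vanishes.

Applying the bar and $\delta$ to (8), we conclude that both $(M,\bar Y)$ and $(D,\delta Y)$ satisfy (9) on $\Gamma$.

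**Claim.** $D=0$ on $\Gamma$.

Take one normal derivative of the second identity in (10), and two and three normal derivatives of the third. On $\Gamma$ we obtain
$$M\cdot\delta Y'+D\cdot\bar Y'=0,\qquad\bar Y'\cdot\delta Y'=0,\qquad\bar Y''\cdot\delta Y'+\bar Y'\cdot\delta Y''=0 .$$
Substitute the last equation of (9) into the third of these, and use the first two. This gives $\delta Y'\cdot\nabla_XM+\bar Y'\cdot\nabla_XD=0$. Where $X\ne0$, Lemma 8 turns this into
$$\mathcal RD\cdot\nabla_XM+\mathcal RM\cdot\nabla_XD=0 .$$
There $M$ and $D$ are orthogonal vectors in $\operatorname{span}(N,X)$, so $D=\mu\mathcal RM$ for a smooth function $\mu$. The last equation becomes
$$-\tfrac\mu2\nabla_X|M|^2+|M|^2\nabla_X\mu+\tfrac\mu2\nabla_X|\mathcal RM|^2=0 .$$
Since $|\mathcal RM|=|M|$, we get $\nabla_X\mu=0$.

Where $X\neq0$, the tangential gradient $\nabla_\Gamma f_1$ is parallel to $X$, because $S_1\in\operatorname{span}(N,X)$. By density,
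$$\nabla_\Gamma f_1\cdot\nabla_\Gamma\big(|D|^2/|M|^2\big)=0\quad\text{on }\Gamma .$$
Every forward orbit of $\nabla_\Gamma f_1$ in $\Gamma$ stays in a compact subset of $\Gamma$ and accumulates at a critical point of $f_1$. At such a point $M$ and $D$ are both normal. Since $M\ne0$ and $M\cdot D=0$, we have $D=0$ there. The ratio $|D|^2/|M|^2$ is constant along the orbit, so the claim follows.

The tangential part of $D$ is $\delta(e^\phi)\nabla_\Gamma f_1$. So $h=0$ wherever $\nabla_\Gamma f_1\ne0$ on $\Gamma$, and we are done unless $f_1$ is locally constant on $\Gamma$. In particular, the proof is complete when $\partial\Omega$ is connected.

### The remaining subcase: $f_1$ is locally constant on $\Gamma$

The maximum set of $f_1$ is then open and closed in $\partial\Omega$, so it contains a component $\Gamma_0$ of $\partial\Omega$. Since $\nabla u_2=\lambda\nabla u_1$ on $\Gamma_0$, the voltage $f_2$ is also constant there. Subtracting constants, assume that $f_1=f_2=0$ on $\Gamma_0$.

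We show that $a=\delta\phi$ is constant on $\Gamma_0$. Unless stated otherwise, the identities below are evaluated on $\Gamma_0$.

Write $M=\eta N$, with $\eta\ne0$. Lemma 8, equation (9) and $D=0$ give
$$\bar Y'=\eta X,\qquad\delta Y=\delta Y'=\delta Y''=0 .$$
Applying $\delta$ to the first two identities in (7) gives $D'=-\eta\nabla a$. Now take one, two and four normal derivatives, respectively, of the three identities in (10). We find
$$a'=0,\qquad X\cdot\nabla a=0,\qquad X\cdot\delta Y'''=0. \tag{11}$$

Near $\Gamma_0$, the last identity in (8) gives
$$\Delta\delta Y+2\nabla_XD+(\Delta\lambda)D=(\delta\mathcal V)\bar Y+\bar{\mathcal V}\,\delta Y,\qquad\delta\mathcal V=(\delta q)I-2\nabla^2a .$$
We have $\delta Y=O(t^3)$, $D=O(t)$ and $X\cdot N=\lambda'=O(t)$. So the normal derivative of this identity on $\Gamma_0$ is
$$\delta Y'''+2\nabla_XD'+(2\lambda''+\Delta\lambda)D'=\eta(\delta\mathcal V)X .$$
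Take the scalar product with $X$ and use (11):
$$-2\eta\nabla^2a(X,X)=\eta\big((\delta q)|X|^2-2\nabla^2a(X,X)\big).$$
Since $X\ne0$ on a dense set, $\delta q=0$ on $\Gamma_0$.

Next, (7) gives $\Delta D=(\delta\mathcal V)M$ on $\Gamma_0$. Therefore
$$0=\Delta(M\cdot D)=M\cdot(\delta\mathcal V)M+2M'\cdot D'=-2\eta^2a''-2\eta M'\cdot\nabla a .$$
Combine this with $0=\delta q=\Delta a+2\nabla\bar\phi\cdot\nabla a$ and $a'=0$. We obtain
$$\Delta_{\Gamma_0}a+(2\nabla\bar\phi-\eta^{-1}M')\cdot\nabla_{\Gamma_0}a=0 .$$
By the strong maximum principle on the closed connected manifold $\Gamma_0$, the function $a$ equals a constant $a_0$ there.

In case (N), replace $(\tilde\gamma,\tilde u_i)$ by $(e^{2a_0}\tilde\gamma,e^{-a_0}\tilde u_i)$, which has the same power densities. In case (L), replace $(h,w_i)$ by $(h-2a_0\gamma,\ w_i+a_0u_i)$. In each case we obtain a null pair that satisfies the hypotheses of Lemma 10 on $\Gamma_0$. It therefore vanishes.

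On $\partial\Omega$ this gives $(1-e^{-a_0})f_1=0$ or $a_0f_1=0$, respectively. Since $f_1\not\equiv0$, we get $a_0=0$. So the original pair vanishes, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Unmarked norms are $L^2(\Omega)$ norms. Let $\sigma$ and $F_i$ be bounded, with $\inf\sigma>0$. For $h\in L^2$, solve (2) with $w_i\in H_0^1$, and let $\mathcal L_{\sigma,F}h$ be the left side of (3).

By the Lax–Milgram lemma, $\|w\|_{H^1}\le C\|h\|$. Moreover, $\mathcal L_{\sigma,F}:L^2\to L^2$ depends continuously, in operator norm, on $(\sigma,F)\in L^\infty$. The operator $\mathcal L=\mathcal L_{\gamma,\nabla u}$ is the extension of $dH_\gamma$ to $L^2$.

**Step 1: an estimate with a compact remainder.** Cover $\overline\Omega$ by finitely many patches, on each of which two of the gradients are independent. On one patch, label them $1,2$ and choose $T$ and $e_i$ as in Section 3. Let $\zeta$ be the corresponding member of a partition of unity. Put $z=\zeta Tw\in H^1_0$ and $z_{ij}=e_i\cdot\nabla z_j$. Then (3) gives
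$$|z_{11}-z_{22}|+|z_{12}+z_{21}|+|2\gamma z_{11}+\zeta h|\le C(|\mathcal Lh|+|w|).$$
We also have the identity
$$\sum z_{ij}^2=(z_{11}-z_{22})^2+(z_{12}+z_{21})^2+2(z_{11}z_{22}-z_{21}z_{12}).$$
The last bracket equals $\sum\omega_{kl}\,\partial_kz_1\,\partial_lz_2$, where $\omega=e_1\otimes e_2-e_2\otimes e_1$ is antisymmetric. Its integral is therefore $-\int z_1\sum(\partial_k\omega_{kl})\,\partial_lz_2$.

Summing over the patches gives $\|h\|^2\le C(\|\mathcal Lh\|^2+\|w\|\,\|w\|_{H^1})$. Hence
$$\|h\|\le C(\|\mathcal Lh\|+\|w\|). \tag{12}$$

**Step 2: the linear estimate.** Suppose that $\mathcal Lh=0$ with $h\in L^2$. The computation in Lemma 6 is valid in distributions, because the coefficients are smooth. With $\kappa=2$, it shows that on each patch $Tw\in H^1$ solves a smooth elliptic system with diagonal principal part and zero Dirichlet data on $\partial\Omega$.

Scalar elliptic regularity, applied repeatedly, makes $Tw$ smooth up to the boundary. By (6), $h$ is smooth. Theorem 1(b), applied to two voltages whose gradients are independent somewhere, gives $h=0$.

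So $\mathcal L$ is injective. Since $h\mapsto w$ is compact on $L^2$, the usual compactness argument removes the last term of (12). This gives $\|h\|\le C_0\|\mathcal Lh\|$.

**Step 3: uniqueness among positive $\tilde\gamma\in C^{2,1/2}(\overline\Omega)$.** Suppose that $H(\tilde\gamma)=H(\gamma)$. By Schauder theory, $h,w,\sigma,F_i$ are of class $C^2$. The argument of Case 1 in Section 4 gives $h=0$ on $\partial\Omega$.

Relabel so that $f_1$ is nonconstant. Near a maximum point of $f_1$ we have $F_1\cdot\nu\ne0$. There the entries $(1,1)$ and $(1,j)$ of (3) give $\partial_\nu w_j=0$ for all $j$. Lemma 7, applied to a suitable pair of indices, gives $h=0$ near that point. Then all the $w_j$ vanish near it, by (2) and (U1).

The same two facts, Lemma 7 and (U1), show that the interior of $\{w_1=\dots=w_m=0\}$ is closed in $\Omega$. Hence $w=0$ and $\tilde\gamma=\gamma$.

**Step 4: the nonlinear estimate.** Suppose that $\|\log\tilde\gamma_k\|_{C^3}\le\Lambda$ and
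$$\|\gamma-\tilde\gamma_k\|>k\,\|H(\gamma)-H(\tilde\gamma_k)\| .$$
A subsequence converges in $C^{2,1/2}$ to a positive function with the same data as $\gamma$. By Step 3, the limit is $\gamma$. The coefficients $(\sigma_k,F^{(k)})$ of case (N) therefore converge uniformly to $(\gamma,\nabla u)$. For large $k$, Step 2 and the exact identity (3) give
$$\|\gamma-\tilde\gamma_k\|\le2C_0\|\mathcal L_{\sigma_k,F^{(k)}}(\gamma-\tilde\gamma_k)\|=2C_0\|H(\gamma)-H(\tilde\gamma_k)\| .$$
This is a contradiction. ∎

## 6. Proof of Theorem 3

We work in case (N) or (L) and drop the index. The assumptions are $\delta H=0$ and
$$w=0,\qquad(\sigma\nabla w+hF)\cdot\nu=0\quad\text{on }\partial\Omega. \tag{13}$$
Let $p=\nabla w$. It suffices to show that $p=0$, since then (3) gives $h=0$. Suppose otherwise. After adding a constant to the voltage, we may assume that
$$\min_{\operatorname{supp}p}u=0 .$$

**Step 1: $p=0$ on $\{u\le0\}\subset\overline\Omega$.** The field $p$ is flat at every limit point of $\{u<0\}$. By the strong maximum principle and (U1), these include all interior points of $\{u=0\}$.

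Any other point of $\{u=0\}$ is a local minimum of $u$ on $\partial\Omega$, so $F$ and $p$ are normal there. Then (13) gives $\sigma p+hF=0$, and (3) gives $F\cdot p=0$. Hence $p=0$ at that point too.

**Step 2: the energy current.** Let $\mathcal Z$ be the finite set of critical points of $u$ on $\{u=0\}$, and put $d=\min(1,\operatorname{dist}(\cdot,\mathcal Z))$. Since $p$ is flat on $\mathcal Z$, condition (1) shows that $|p|/|\nabla u|$ extends continuously by zero there. So for small $\tau>0$, the slab $\{0<u\le\tau\}$ contains no critical point, and $|p|\le|\nabla u|/100$ on it.

Put $e=F/|F|$ and $A=I-2e\otimes e$. Let $k\geq 2$ bound the exponents in (1). Near a critical point with exponent $k_0$, Taylor's formula gives $|u|\le Cd^{k_0}$ and $|\nabla^2u|\le Cd^{k_0-2}$. Therefore, on the slab,
$$|\nabla e|\le C/d,\qquad d\,|\nabla u|\ge c\max(u,d^k).$$

Let $J=J(A,e,p)$ and $\rho=J\cdot\nabla u$. We have $J\cdot e=|p|^2$ and $|J|\le3|p|^2$, so $\rho\ge\frac12|\nabla u||p|^2$. Equations (2), (4) and (5) give
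$$|\operatorname{div}J|\le\frac{C|p|^2}{d}\le\frac{C_1\rho}{\max(u,d^k)}. \tag{14}$$

Extend $J$ by zero to $\{u\le0\}$. By Step 1 and flatness on $\mathcal Z$, it is Lipschitz. On $\partial\Omega$ we have $Ap\cdot\nu=0$ by (4) and (13). Since $p$ is normal there, also $Ap\cdot p=0$. Hence $J\cdot\nu=0$. So for every Lipschitz function $\chi$ that vanishes on $[\tau,\infty)$,
$$\int_{0<u<\tau}\big(\chi(u)\operatorname{div}J+\chi'(u)\rho\big)=0. \tag{15}$$

**Step 3: infinite-order decay.** For $0<\varepsilon<\tau$, let $K(\varepsilon)=\int_{0<u<\varepsilon}|\operatorname{div}J|$. Taking $\chi(u)=(\varepsilon-u)_+$ in (15) gives
$$\int_{0<u<\varepsilon}\rho\le\varepsilon K(\varepsilon).$$
Split the integral defining $K$ into two parts. Where $d^k\ge\sqrt\varepsilon$, use the last bound in (14). Elsewhere use the first bound and the flatness of $p$ on $\mathcal Z$. For every $j$,
$$K(\varepsilon)\le C_1\sqrt\varepsilon\,K(\varepsilon)+O(\varepsilon^j).$$
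Thus $K(\varepsilon)=O(\varepsilon^j)$ for every $j$.

**Step 4: conclusion.** Take $\chi(u)=\max(u,\varepsilon)^{-\ell}(\tau-u)_+$ with $\ell>C_1$. This function is nonincreasing, and $\chi'\le-\ell\chi/u$ for $u>\varepsilon$. By (14) and (15),
$$(\ell-C_1)\int_{\varepsilon<u<\tau}u^{-\ell-1}(\tau-u)\rho\le\tau\varepsilon^{-\ell}K(\varepsilon).$$
The right side tends to $0$ as $\varepsilon\to0$. So $p=0$ on $\{u<\tau\}$, contradicting $\min_{\operatorname{supp}p}u=0$. ∎

## 7. Proof of Proposition 4

We use a standard Runge and transversality argument; compare [6]. Extend $\gamma$ to a conductivity on an open ball $U\supset\overline\Omega$, with Dirichlet Green function $G$.

Fix $x\in\overline\Omega$. Suppose that $\xi\cdot\nabla v(x)=0$ for all solutions $v\in C^\infty(\overline U)$. Then $g=\xi\cdot\nabla_xG(x,\cdot)$ has zero Cauchy data on $\partial U$. By (U1), it is supported at $x$, so it is a finite combination of derivatives of the Dirac mass at $x$.

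If $g\ne0$, then $\operatorname{div}(\gamma\nabla g)$ has order at least two. But this distribution is, up to sign, the derivative of the Dirac mass in the direction $\xi$. So $g=0$ and $\xi=0$.

By compactness, there are finitely many solutions $v_j$ whose gradients span $\mathbb R^n$ at every point of $\overline\Omega$. The map
$$(x,c)\longmapsto\Big(\nabla u_i(x)+\sum_jc_{ij}\nabla v_j(x)\Big)_{i\le m}\in\mathbb R^{m\times n}$$
is a submersion in $c$. Apply the parametric transversality theorem on $\Omega$ and on $\partial\Omega$.

For $m=1$ and almost every $c$, the perturbed potential has only nondegenerate critical points, and none on $\partial\Omega$.

For $m\ge2$, the matrices of rank at most one form two manifolds of codimension at least $(m-1)(n-1)$. This number exceeds $n$ when $m=3$ and $n\ge3$, and when $m=4$ and $n=2$. In these cases, for almost every $c$ the perturbed gradients have rank at least two throughout $\overline\Omega$.

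Both properties are open in $C^2(\overline\Omega)$, which proves the proposition. ∎

## References

1. G. Bal, *Hybrid inverse problems and redundant systems of partial differential equations*, Contemp. Math. 615 (2014); arXiv preprint, 2012.
2. G. Bal, *Cauchy problem for ultrasound modulated EIT*, Anal. PDE 6 (2013); arXiv:1201.0972.
3. Y. Capdeboscq, J. Fehrenbach, F. de Gournay, O. Kavian, *Imaging by modification: numerical reconstruction of local conductivities from corresponding power density measurements*, SIAM J. Imaging Sci. 2 (2009), 1003–1030.
4. G. Bal, E. Bonnetier, F. Monard, F. Triki, *Inverse diffusion from knowledge of power densities*, Inverse Probl. Imaging 7 (2013), 353–375.
5. F. Monard, G. Bal, *Inverse diffusion problems with redundant internal information*, Inverse Probl. Imaging 6 (2012), 289–313.
6. G. S. Alberti, Y. Capdeboscq, *Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging*, arXiv:1904.02081.
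7. G. S. Alberti, *Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems*, arXiv:2205.00994.
8. G. S. Alberti, G. Bal, M. Di Cristo, *Critical points for elliptic equations with prescribed boundary conditions*, arXiv:1611.06989.
9. P. Kuchment, D. Steinhauer, *Stabilizing inverse problems by internal data*, Inverse Problems 28 (2012), 084007; Part II, arXiv:1407.0763.
10. G. Bal, W. Naetar, O. Scherzer, J. Schotland, *The Levenberg–Marquardt iteration for numerical inversion of the power density operator*, arXiv:1211.6034.
11. N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.
12. L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.
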